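\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\wsp}{wsp}
\DeclareMathOperator{\ssp}{ssp}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\tl}{tl}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\ol}{\overline}

\title{Optimal separating path systems in complete and dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

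\begin{document}

\begin{abstract}
We show that $K_n$ has an orthogonal double cover by Hamiltonian paths for every $n\geq 2$ other than $4$. Consequently, for all $n\geq 3$ with $n\neq4$, the least number of paths that strongly separate the edges of $K_n$ is exactly $n$. We also determine this number up to $o(n)$ for every $n$-vertex graph of linear connectivity, regular or not, and deduce that $(1+o(1))n$ paths suffice for every graph of linear minimum degree.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Separating path systems}

A family of paths in a graph $G$ is \emph{strong-separating} if, for every ordered pair $(e,f)$ of distinct edges, one of the paths contains $e$ and avoids $f$. It is \emph{weak-separating} if, for any two edges, one of the paths contains exactly one of them. The minimum sizes of such families are denoted by $\ssp(G)$ and $\wsp(G)$.

Falgas-Ravry, Kittipassorn, Kor\'andi, Letzter and Narayanan~\cite{FKKLN} conjectured that $\wsp(G)=O(n)$ for all $n$-vertex graphs, and Balogh, Csaba, Martin and Pluh\'ar~\cite{BCMP} conjectured the same for $\ssp(G)$. Bonamy, Botler, Dross, Naia and Skokan~\cite{BBDNS} proved both conjectures with the bound $19n$. The constant has since been lowered to $10$ by Liu, Xu and Yang~\cite{LXY} and to $7.75$ by Cranston, Noyman and Yu~\cite{CNY}. Disjoint copies of $K_4$ need $5n/4$ paths, but $(1+o(1))n$ might be enough for connected graphs (see~\cite{FHKMP}).

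\subsection{Separating cliques}

Simple counting gives $\ssp(K_n)\geq n$ and $\wsp(K_n)\geq n-1$. Wickes~\cite{Wickes} proved that $\wsp(K_n)\leq n$ if $n$ or $n-1$ is prime. Fernandes, Mota and Sanhueza-Matamala~\cite{FMS} proved that $\ssp(K_n)=(1+o(1))n$. The best general bounds so far, $\ssp(K_n)\leq n+9$ and $\wsp(K_n)\leq n+1$, are due to Kontogeorgiou and Stein~\cite{KS}. Our first result gives the exact values.

\begin{theorem}\label{thm:clique}
For every $n\geq3$,
\[
\wsp(K_n)=n-1\qquad\text{and}\qquad
\ssp(K_n)=\begin{cases}n&\text{if }n\neq4,\\5&\text{if }n=4.\end{cases}
\]
\end{theorem}

We obtain it by solving an older problem in design theory. An \emph{orthogonal double cover} (ODC) of $K_n$ is a family of $n$ subgraphs such that each edge lies in exactly two of them and any two of them share exactly one edge. An ODC by Hamiltonian paths is a strong-separating system of size $n$. The study of such covers goes back to Heinrich and Nonay~\cite{HeN}. Infinite families were constructed by Horton and Nonay~\cite{HoN}, Anderson and Leonard~\cite{AL} and Leck~\cite{Leck}, among others; see the survey~\cite{GGHLL}. Gronau, Mullin and Rosa~\cite{GMR} conjectured that $K_n$ has an ODC by copies of any given $n$-vertex tree, except for the path on four vertices. We prove their conjecture for paths.

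\begin{theorem}\label{thm:odc}
For every $n\geq2$ with $n\neq4$, there is an ODC of $K_n$ by Hamiltonian paths.
\end{theorem}

\subsection{Separating dense graphs}

The asymptotic result of~\cite{FMS} is a case of a more general one: $\ssp(G)=(\sqrt{3\alpha+1}-1+o(1))n$ if $G$ is nearly $\alpha n$-regular and \emph{$(\delta,L)$-robustly-connected}. The latter means that any two vertices are joined by at least $\delta n^\ell$ paths with $\ell$ inner vertices, for some $1\leq\ell\leq L$. It implies that $G$ is $(\delta n/L)$-connected, whereas two cliques joined by a perfect matching have linear connectivity without being robustly connected.

It was asked in~\cite{FMS} whether linear connectivity suffices, and what happens for irregular graphs such as $K_{a,b}$. We answer both questions. Define
\[
\lambda(G)=\min_{H}\ \max\Big\{\sqrt{2\big(e(G)-e(H)\big)},\ \max_{v\in V(G)}\big(d_G(v)+\tfrac12d_H(v)\big)\Big\},
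\]
where $H$ ranges over the spanning subgraphs of $G$. One should think of $H$ as the set of edges to be covered three times, all others being covered twice. Taking $H$ edgeless shows that $\lambda(G)\leq |V(G)|$.

\begin{theorem}\label{thm:connected}
For all $\delta,\eps>0$ and all sufficiently large $n$, every $\delta n$-connected $n$-vertex graph $G$ satisfies
\[\lambda(G)\leq\ssp(G)\leq\lambda(G)+\eps n.\]
\end{theorem}

Without connectivity this formula fails, as two disjoint cliques show. The bound $(1+o(1))n$, however, needs only a degree condition.

\begin{theorem}\label{thm:mindegree}
For all $\delta,\eps>0$ and all sufficiently large $n$, every $n$-vertex graph $G$ of minimum degree at least $\delta n$ satisfies $\ssp(G)\leq(1+\eps)n$.
\end{theorem}

\subsection{Outline of the proofs}

The proof of Theorem~\ref{thm:odc} is an explicit induction on the factorisation of $2n+1$. If $2n+1$ is prime, the vertices are the non-zero residues up to sign, and the edge between $\pm x$ and $\pm y$ goes into the paths named $\pm(x+y)$ and $\pm(x-y)$. Otherwise we write $2n+1=p(2N+1)$, where $p$ is the least prime factor. We take a cover of $K_N$, replace each vertex and each path by $p$ new ones, and add $(p-1)/2$ extra vertices and as many extra subgraphs. Blowing up a cover is in the spirit of the product construction of~\cite{HoN}. Extra vertices that subdivide edges, accompanied by extra subgraphs made of difference classes, also appear in~\cite{KS}.

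The difficulty is that each extra subgraph contains $N$ cycles. We open and join all these cycles at once, by exchanging edges with one other subgraph along an alternating path. That other subgraph also becomes a Hamiltonian path if $\gcd(p-1,2N+1)=1$, which holds because $p$ is the least prime factor.

For Theorem~\ref{thm:connected} we follow the plan of~\cite{FMS}: use a hypergraph matching to give most edges two or three labels, turn each label class into a path, and treat the remaining edges separately. There are three main changes. Each label uses each vertex with a probability that depends on the vertex, which removes the need for regularity. The vertices are placed on random levels, which rules out cycles. Finally, all but a bounded number of the connections in each path go through common neighbours, so linear connectivity is enough for the rest.

\subsection{Organization of the paper}

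Section~\ref{sec:lower} contains the lower bounds and Section~\ref{sec:prelim} collects initial constructions and tools. The induction step for cliques is in Section~\ref{sec:blowup}. Sections~\ref{sec:almost}--\ref{sec:last}, which do not depend on it, carry out the three stages for dense graphs. The theorems are deduced in Section~\ref{sec:main}. Section~\ref{sec:cor} treats regular and complete bipartite graphs, and Section~\ref{sec:conclusion} discusses what remains open.

\section{Lower bounds}\label{sec:lower}

The bounds for cliques are known~\cite{FKKLN,FMS}, and we include the short argument.

\begin{proposition}\label{prop:clique}
If $n\geq3$, then $\ssp(K_n)-1\geq\wsp(K_n)\geq n-1$.
\end{proposition}

\begin{proof}
In a strong-separating system any two edges are told apart by two different paths, so deleting one path leaves a weak-separating system. In a weak-separating system of $t$ paths, at most one edge lies in no path and at most $t$ edges lie in exactly one. Counting incidences gives $n(n-1)-2-t\leq t(n-1)$. Hence $t\geq n-1-2/n>n-2$.
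\end{proof}

The next bound is a vertex-by-vertex version of a count in~\cite{FMS}.

\begin{proposition}\label{prop:lambda}
If $G$ has at least two edges, then $\ssp(G)\geq\lambda(G)$.
\end{proposition}

\begin{proof}
Take a strong-separating system of $t\geq2$ paths; it covers every edge. Let $H$ consist of the edges in at least three paths. An edge that lies in only one path is the only edge of that path. Suppose there are $t_1$ such edges. The edges in exactly two paths determine distinct pairs among the other $t-t_1$ paths, so
\[e(G)-e(H)\leq t_1+\binom{t-t_1}{2}\leq \frac{t^2}2.\]
Now count the incidences between paths and edges at a vertex $v$, with the $t_1$ special paths counted twice. Each path contributes at most $2$, so $2d_G(v)+d_H(v)\leq2t$.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

We write $a\ll b$ to mean that $a>0$ is sufficiently small in terms of $b$. A \emph{linear forest} is a union of vertex-disjoint paths, each with at least one edge. A family of paths in $G$ \emph{singles out} an edge $e$ if, for every other edge $f$ of $G$, one of the paths contains $e$ and avoids $f$.

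\subsection{Labellings}

A \emph{labelling of order $n$} is a bijection $\phi\colon\binom V2\to\binom S2$, where $|V|=|S|=n$. The \emph{page} of a label $s\in S$ is the graph on $V$ with edge set $\{e:s\in\phi(e)\}$. The pages form an ODC. Each has $n-1$ edges, so a page is a Hamiltonian path as soon as it is connected and has maximum degree at most $2$. We call $n$ \emph{good} if there is a labelling of order $n$ whose pages are all Hamiltonian paths.

For an odd prime $p$ and $w\in\Z_p\setminus\{0\}$, write $\ol w=\{w,-w\}$, and let $W_p$ be the set of these $(p-1)/2$ classes. We do not claim the next lemma as new: for odd orders we recall an equivalent construction, in the language of terraces and discrete logarithms, based on work of Anderson.

\begin{lemma}\label{lem:prime}
The map $\{\ol x,\ol y\}\mapsto\{\ol{x+y},\ol{x-y}\}$ is a labelling with $V=S=W_p$. The page of $\ol a$ is a Hamiltonian path from $\ol a$ to $\ol{a/2}$. In particular, $(p-1)/2$ is good.
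\end{lemma}

\begin{proof}
The map is well defined, and its inverse is $\{\ol a,\ol b\}\mapsto\{\ol{(a+b)/2},\ol{(a-b)/2}\}$. The page of $\ol a$ contains the Hamiltonian path $\ol a,\ol{2a},\dots,\ol{\frac{p-1}{2}a}=\ol{a/2}$, and the two have the same number of edges.
\end{proof}

Two orders are not reached by our induction.

\begin{lemma}\label{lem:small}
The numbers $7$ and $13$ are good.
\end{lemma}

\begin{proof}
On $\{0,\dots,6\}$ take the paths
\begin{gather*}
A=0256431,\quad B=2463015,\quad C=3541026,\quad D=0321654,\\
E=1504326,\quad F=2406135,\quad G=3605214.
\end{gather*}
The table lists the paths through each edge. Every pair of paths occurs once.
\[
\begin{array}{c|cccccc}
 &1&2&3&4&5&6\\\hline
0&BC&AC&BD&EF&EG&FG\\
1&&DG&AF&CG&BE&DF\\
2&&&DE&BF&AG&CE\\
3&&&&AE&CF&BG\\
4&&&&&CD&AB\\
5&&&&&&AD
\end{array}
\]
The order $13$ is covered by~\cite{HoN}, but an example is quickly checked. On $\Z_{13}$ take the translates of $P=(0,6,9,2,3,11,10,8,12,4,7,5,1)$. For each $d\in\{1,\dots,6\}$, the path $P$ has exactly two edges $\{u,u+d\}$ and $\{u',u'+d\}$:
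\[
\begin{array}{c|cccccc}
d&1&2&3&4&5&6\\\hline
u,u'&2,10&5,8&4,6&1,8&11,12&0,9\\
\pm(u-u')&\pm5&\pm3&\pm2&\pm6&\pm1&\pm4
\end{array}
\]
The edge $\{z,z+d\}$ lies in the translates by $z-u$ and $z-u'$. The difference of these two numbers determines $d$, and then their sum determines $z$.
\end{proof}

\subsection{Hypergraph matchings}

We need the following special case of a theorem of Ehard, Glock and Joos~\cite[Theorem~1.2]{EGJ}, in which the weight functions are indicators.

\begin{theorem}\label{thm:EGJ}
For every $r\geq2$ there are $\xi>0$ and $\Delta_0$ such that the following holds for $\Delta\geq\Delta_0$. Let $\calH$ be an $r$-uniform hypergraph with maximum degree at most $\Delta$, maximum codegree at most $\Delta^{1/2}$, and at most $\exp(\Delta^{\xi^2})$ edges. Let $\mathcal Z$ be a family of at most $\exp(\Delta^{\xi^2})$ subsets of $E(\calH)$, each of size at least $\Delta^{3/2}$. Then $\calH$ has a matching $\calM$ with $|\calM\cap Z|=(1\pm\Delta^{-\xi})|Z|/\Delta$ for all $Z\in\mathcal Z$.
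\end{theorem}

\subsection{Probabilistic tools}

We use two standard inequalities (see~\cite[Chapter~2]{JLR}). If $X$ is a sum of independent indicator variables, then Chernoff's inequality gives
\[\Pr[|X-\mathbf EX|\geq x]\leq2\exp\big(-x^2/(2\mathbf EX+x)\big).\]
If $X$ is a function of independent variables, and changing the $i$th variable changes $X$ by at most $c_i$, then McDiarmid's inequality bounds the same probability by $2\exp(-2x^2/\sum_ic_i^2)$.

\subsection{Common neighbours}

The following observation lets us merge paths without any connectivity assumption.

\begin{lemma}\label{lem:common}
Let $G$ be an $n$-vertex graph of minimum degree at least $\delta n$, and let $L=\lceil2/\delta\rceil$. Among any $L$ vertices, some two have at least $n/L^2$ common neighbours.
\end{lemma}

\begin{proof}
Otherwise their neighbourhoods would cover at least $L\delta n-\binom L2n/L^2>n$ vertices.
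\end{proof}

\section{Blowing up a double cover}\label{sec:blowup}

This section proves the induction step for Theorem~\ref{thm:odc}.

\begin{lemma}\label{lem:blowup}
Let $p$ be an odd prime, let $N\geq2$ be good, and put $M=2N+1$. If $\gcd(p-1,M)=1$ and $(p,N)\neq(3,2)$, then $(pM-1)/2$ is good.
\end{lemma}

\begin{proof}
We first define a labelling that depends on some permutations of $\Z_p$. We then choose the permutations so that all but $p-1$ specified pages are Hamiltonian paths. Finally we repair those pages in pairs.

\medskip
\noindent\emph{Step 1: Constructing the labelling.}
Take a labelling of order $N$ whose pages $B_s$, $s\in S$, are Hamiltonian paths. The degrees of a vertex in the $N$ pages sum to $2(N-1)$, so it is an end of exactly two pages. Thus joining the two ends of each page gives a $2$-regular multigraph. By orienting its cycles, we can name the ends of each $B_s$ its \emph{head} $\hd(s)$ and its \emph{tail} $\tl(s)$ so that both $\hd$ and $\tl$ are bijections from $S$ to the vertex set.

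Fix $o\in S$, and number the vertices $1,\dots,N$ along $B_o$, with $\hd(o)=1$ and $\tl(o)=N$. For each edge of $K_N$, call one of its labels the \emph{difference label} and the other the \emph{sum label}, making $o$ the difference label of every edge of $B_o$.

The new sets of vertices and labels, both of size $(pM-1)/2$, are
\[V=(\{1,\dots,N\}\times\Z_p)\cup W_p\qquad\text{and}\qquad(S\times\Z_p)\cup W_p.\]
We call $\{x\}\times\Z_p$ the \emph{fibre} of $x$. For $s\in S$ and $e\in E(B_s)$, let $c_s$ and $\rho_{e,s}$ be permutations of $\Z_p$, to be chosen later. For $s\in S$ and $a\in\Z_p$, the graph $P_{s,a}$ on $V$ has the following edges.
\begin{enumerate}[label=\textbf{(P\arabic*)}]
\item\label{P1} For each edge $e=xy$ of $B_s$ with $x<y$, all edges $(x,z)(y,z')$ with
\[
\rho_{e,s}(a)=\begin{cases}z'-z&\text{if $s$ is the difference label of $e$,}\\ z'+z&\text{if $s$ is the sum label of $e$.}\end{cases}
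\]
\item\label{P2} For each $w\neq0$, the edge between $(\tl(s),-a/2+w)$ and $(\tl(s),-a/2-w)$.
\item\label{P3} For each $w\neq0$, the edge between $\ol w$ and $(\hd(s),c_s(a)+w)$.
\end{enumerate}
For $\ol a\in W_p$, the graph $P_{\ol a}$ consists of all edges $(x,z)(x,z+a)$ and the page of $\ol a$ from Lemma~\ref{lem:prime}. So it has a spanning cycle in each fibre, and a spanning path of $W_p$ ending at $\ol{a/2}$.

\begin{claim}
For every choice of the permutations, these graphs are the pages of a labelling~$\psi$.
\end{claim}

\begin{proof}[Proof of the claim]
We check that each edge lies in exactly two of the graphs, and that these two determine the edge.
\begin{itemize}
\item An edge $(x,z)(y,z')$ with $x<y$ lies in $P_{s,a}$ and $P_{s',a'}$, where $s$ and $s'$ are the difference and sum labels of $e=xy$, $\rho_{e,s}(a)=z'-z$ and $\rho_{e,s'}(a')=z'+z$. The pair $\{s,s'\}$ determines $e$, and then $a,a'$ determine $z,z'$ because $p$ is odd.
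\item An edge $(x,z)(x,z')$ lies in $P_{s,-z-z'}$, where $\tl(s)=x$, and in $P_{\ol{z-z'}}$. These determine $x$ and $\{z,z'\}$.
\item An edge between $\ol w$ and $(x,z)$ lies in $P_{s,a}$ and $P_{s,a'}$, where $\hd(s)=x$ and $\{c_s(a),c_s(a')\}=\{z+w,z-w\}$. These determine $x$, $z$ and $\ol w$.
\item The edges inside $W_p$ are labelled as in Lemma~\ref{lem:prime}.
\end{itemize}
The four cases give pairs of labels of four different kinds. So $\psi$ is injective, and hence bijective.
\end{proof}

The edges in \ref{P1} form $p$ disjoint paths from the fibre of $\tl(s)$ to the fibre of $\hd(s)$, which together cover all fibres. We call them the \emph{strands} of $P_{s,a}$. The strand starting at $(\tl(s),z)$ ends at $(\hd(s),\pi(z))$, for a map $\pi$ of the form $z\mapsto\pm z+\text{constant}$. Call the strand starting at $(\tl(s),-a/2)$ \emph{central}, and let $c_s^*(a)=\pi(-a/2)$.

\begin{claim}\label{claim:strands}
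The page $P_{s,a}$ has maximum degree at most $2$. It is a Hamiltonian path if $c_s(a)\neq c_s^*(a)$.
\end{claim}

\begin{proof}[Proof of the claim]
Each end of a strand meets at most one edge from \ref{P2} or \ref{P3}, and each vertex of $W_p$ has degree $2$. This gives the degree bound. Write $c=c_s(a)$ and $c^*=c^*_s(a)$, and index the strands by their coordinates in the fibre of $\hd(s)$. The edges in \ref{P2} join strands $c^*+w$ and $c^*-w$, while the vertex $\ol w$ joins strands $c+w$ and $c-w$. Thus, for every $z$, strand $z$ is in the same component as strands $2c^*-z$ and $2c-z$, and hence as strand $z+2(c-c^*)$. If $c\neq c^*$, then $2(c-c^*)$ generates $\Z_p$, so the page is connected.
\end{proof}

\noindent\emph{Step 2: Choosing the permutations.}
First let $s\neq o$. We walk along $B_s$ from tail to head and choose each $\rho_{e,s}$ to be $a\mapsto a$ or $a\mapsto-a$. We maintain the property that the central strand of $P_{s,a}$ has coordinate $\zeta a/2$ in the current fibre, for a sign $\zeta$ independent of $a$. At the tail this holds with $\zeta=-1$. Crossing the next edge $e$ sends a coordinate $z$ to $\zeta_1z+\zeta_2\rho_{e,s}(a)$, for signs $\zeta_1,\zeta_2$ independent of $a$. We put $\rho_{e,s}(a)=-\zeta\zeta_1\zeta_2a$, and the new coordinate is $-\zeta\zeta_1a/2$, as required.

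In the end $c_s^*$ is one of the two permutations $a\mapsto\pm a/2$, and we put $c_s(a)=c^*_s(a)+1$. By Claim~\ref{claim:strands}, every $P_{s,a}$ with $s\neq o$ is a Hamiltonian path. Note that
\begin{equation}\label{eq:zero}
\rho_{e,s}(0)=0\qquad\text{whenever }s\neq o.
\end{equation}

Now consider $o$. Let $c_o$ be the identity, and write $\rho_j$ for $\rho_{e,o}$ with $e=\{j,j+1\}$. Then $c_o^*(a)=-a/2-\sum_j\rho_j(a)$, so
\[
D(a):=2\big(c_o(a)-c_o^*(a)\big)=Ma+2\sum_{j=1}^{N-1}\big(\rho_j(a)-a\big).
\]
Let $T=\{1,\dots,(p-1)/2\}$ and $T'=\Z_p\setminus T$, so that $0,-1\in T'$. We choose the $\rho_j$ to fix $T$ pointwise and to make $D$ non-zero on $T'$. Those not mentioned below are the identity.
\begin{itemize}
\item If $p\mid M$, let $\rho_1$ permute $T'$ cyclically. Then $D(a)=2(\rho_1(a)-a)\neq0$ for $a\in T'$.
\item If $p\nmid M$, let $r=2$ if $M\equiv2\pmod p$, and $r=1$ otherwise. Since $(p,N)\neq(3,2)$, we have $r\leq N-1$. Let each of $\rho_1,\dots,\rho_r$ be the transposition of $0$ and $-1$. Then $D(0)=-2r$, $D(-1)=2r-M$, and $D(a)=Ma$ for all other $a$. None of these is zero in $\Z_p$.
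\end{itemize}
By Claim~\ref{claim:strands}, $P_{o,a}$ is a Hamiltonian path for every $a\in T'$. It remains to deal with $P_{o,a}$ and $P_{\ol a}$ for $a\in T$.

\medskip
\noindent\emph{Step 3: Exchanging edges.}
Obtain $\phi$ from $\psi$ by interchanging the two values
\[\{(o,a),(s,0)\}\qquad\text{and}\qquad\{\ol a,(s,0)\}\]
for every $a\in T$ and $s\in S$. All these pairs are distinct, because $0\notin T$ and $a\mapsto\ol a$ is a bijection from $T$ to $W_p$. So $\phi$ is a labelling, and only the pages of $(o,a)$ and $\ol a$, for $a\in T$, have changed.

Fix $a\in T$, put $b=a/2$, and consider the path
\begin{equation}\label{eq:alternating}
\ol b,\ (1,b),\ (1,-b),\ (2,b),\ (2,-b),\ \dots,\ (N,b),\ (N,-b).
\end{equation}
Call its edges $f_0,g_1,f_1,g_2,\dots,f_{N-1},g_N$, in this order. Put $s_0=o$, and for $1\leq j<N$ let $s_j$ be the sum label of $\{j,j+1\}$. Since $c_o$ is the identity, $\rho_j(a)=a$, and \eqref{eq:zero} holds, we have
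\[\psi(f_j)=\{(o,a),(s_j,0)\}\qquad\text{and}\qquad\psi(g_j)=\{\ol a,(\tl^{-1}(j),0)\}.\]
The page $B_o$ shares one edge with each other page, so $s_0,\dots,s_{N-1}$ enumerate $S$. So do $\tl^{-1}(1),\dots,\tl^{-1}(N)$. Hence the new pages of $\ol a$ and $(o,a)$ are
\begin{align*}
Q&=P_{\ol a}-\{g_1,\dots,g_N\}+\{f_0,\dots,f_{N-1}\},\\
Q'&=P_{o,a}-\{f_0,\dots,f_{N-1}\}+\{g_1,\dots,g_N\}.
\end{align*}

\noindent\emph{Step 4: Checking the new pages.}
Deleting $g_j$ from $P_{\ol a}$ opens the cycle in the fibre of $j$ into a path from $(j,b)$ to $(j,-b)$. The edges $f_0,\dots,f_{N-1}$ attach these paths, one after another, to the end $\ol b$ of the path in $W_p$. So $Q$ is a Hamiltonian path.

The degrees in $Q'$ and $P_{o,a}$ differ only at the ends of~\eqref{eq:alternating}. The degree of $\ol b$ drops, and that of $(N,-b)$ rises from $1$ to $2$. So it suffices to show that $Q'$ is connected.

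Identify $V$ with the non-zero elements of $\Z_M\times\Z_p$ up to sign, by setting $\langle\pm(j,z)\rangle=(j,z)$ for $1\leq j\leq N$ and $\langle(0,z)\rangle=\ol z$ for $z\ne0$. Define a permutation $\sigma$ of $\Z_M\times\Z_p$ by
\[
\sigma(j,z)=\begin{cases}(j+1,z+a)&\text{if }z\neq-b,\\(j,z+a)&\text{if }z=-b.\end{cases}
\]
In $p$ consecutive steps the second coordinate takes each value once, so $\sigma^p(j,z)=(j+p-1,z)$. As $\gcd(p-1,M)=1$, the permutation $\sigma$ is a single cycle.

Suppose that $v=(j,z)$ and $\sigma(v)$ are both non-zero. We claim that $\langle v\rangle$ and $\langle\sigma(v)\rangle$ are equal or adjacent in $Q'$. If $z=-b$, then they are equal for $j=0$, and otherwise they are the ends of one of $g_1,\dots,g_N$. If $z\neq-b$, take $0\leq j\leq2N$ and distinguish four cases.
\begin{itemize}
\item For $j=0$ we get $\ol z$ and $(1,a+z)$, an edge of type \ref{P3} other than $f_0$.
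\item For $1\leq j<N$ we get $(j,z)$ and $(j+1,z+a)$, an edge of type \ref{P1} other than $f_j$.
\item For $j=N$ we get $(N,z)$ and $(N,-z-a)$, an edge of type \ref{P2}.
\item For $j>N$, put $v'=-\sigma(v)=(2N-j,-z-a)$. As $-z-a\neq-b$, we have $\sigma(v')=-v$, and one of the first two cases applies to $v'$.
\end{itemize}
Deleting $(0,0)$ from the cycle $\sigma$ therefore leaves a sequence whose image is a walk in $Q'$ through all of $V$. Hence $Q'$ is a Hamiltonian path, and so is every page of $\phi$.
\end{proof}

\section{Separating almost all edges}\label{sec:almost}

We turn to dense graphs. Here we separate most edges using about $\lambda(G)$ linear forests with few components. Property~\ref{F4} will leave room to connect each forest later.

\begin{lemma}\label{lem:forests}
Let $1/n\ll\delta,\eps,\eta,\mu,1/L\leq1$, and let $G$ be an $n$-vertex graph of minimum degree at least $\delta n$. Suppose we are given at most $n^2$ families, each consisting of at least $\mu n$ pairwise disjoint sets of at most $L$ vertices. Then there are linear forests $F_1,\dots,F_t\subseteq G$, with $t\leq\lambda(G)+2\eps n$, such that the following hold, where $A(e)=\{i:e\in E(F_i)\}$.
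\begin{enumerate}[label=\upshape\textbf{(F\arabic*)}]
\item\label{F1} If $A(e)\neq\emptyset$, then $|A(e)|\in\{2,3\}$ and $A(e)\not\subseteq A(f)$ for all $f\neq e$.
\item\label{F2} Each vertex lies in at most $\eta n$ edges $e$ with $A(e)=\emptyset$.
\item\label{F3} Each forest has at most $\eta n$ components, and each vertex is a leaf of at most $\eta n$ forests.
\item\label{F4} Each forest is disjoint from at least $(\eps/4)^L\mu n$ members of each given family.
\end{enumerate}
\end{lemma}

\begin{proof}
We build a weighted hypergraph, estimate its weighted degrees, and read off the forests from a matching. Implicit constants may depend on all parameters except $n$.

\medskip
\noindent\emph{Step 1: Constructing the hypergraph.}
Let $H$ attain the minimum in the definition of $\lambda=\lambda(G)$. Put $m(e)=3$ for $e\in E(H)$ and $m(e)=2$ for all other edges. Let $g=\lceil3/\eps\rceil$, and let $t$ be a multiple of $g$ with $\lambda+\eps n\leq t\leq\lambda+2\eps n$. Then $t\leq3n$ and $\lambda/t\leq1-\eps/3$. For each vertex $v$ put
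\[p_v=\frac1{2t}\sum_{e\ni v}m(e),\qquad\text{so that}\qquad\delta/3\leq p_v\leq1-\eps/3.\]

Split the labels $1,\dots,t$ into $g$ equal groups. Let $\calA_2$ consist of the pairs of labels from different groups, and $\calA_3$ of the triples inside a group. No member of $\calA_2\cup\calA_3$ contains another. For $m\in\{2,3\}$ we have $|\calA_m|=\Theta(n^m)$, and each label lies in $m|\calA_m|/t$ members of $\calA_m$. Also
\begin{equation}\label{eq:pairs}
|\calA_2|=(1-1/g)t^2/2\geq\lambda^2/2\geq e(G)-e(H).
\end{equation}

Let $\ell=\lceil13/\eta\rceil$ and $\theta=1-1/\ell$. For each label $i$ and vertex $v$, independently choose a \emph{level} $y_i(v)\in\{0,1,\dots,\ell\}$, where each non-zero value has probability $p_v/\ell$. Label $i$ \emph{accepts} an edge $e=uv$ if $y_i(u)$ and $y_i(v)$ are non-zero and differ by exactly $1$. This has probability $\theta q_e$, where $q_e=2p_up_v/\ell$.

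The vertices of the hypergraph $\calH$ are the edges of $G$, the members of $\calA_2\cup\calA_3$, and two \emph{slots} $(i,v,+)$ and $(i,v,-)$ for each label $i$ and vertex $v$. A \emph{candidate} is a pair $(e,A)$ with $e\in E(G)$ and $A\in\calA_{m(e)}$. Its weight is
\[\omega(e,A)=\frac{1}{|\calA_{m(e)}|\,q_e^{m(e)}}=\Theta(n^{-m(e)}).\]
If all labels in $A$ accept $e$, the candidate gives a hyperedge of this weight. The hyperedge consists of $e$, $A$ and, for each $i\in A$, the slots $(i,u,+)$ and $(i,v,-)$, where the ends of $e$ are named so that $y_i(v)=y_i(u)+1$.

\medskip
\noindent\emph{Step 2: Estimating the weights.}
For $0\leq r,r'\leq2$, the candidates in which $A$ contains $r$ given labels and $e$ contains $r'$ given vertices have total weight
\begin{equation}\label{eq:weight}
O(n^{2-r-r'}).
\end{equation}
No hyperedge contains both $(i,v,+)$ and $(i,v,-)$. So any two vertices of $\calH$ in a common hyperedge prescribe at least three labels and vertices in total, and the hyperedges containing both have weight $O(1/n)$.

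The \emph{load} of a vertex of $\calH$ is the total weight of the hyperedges containing it. The expected load of $e\in E(G)$ is $\theta^{m(e)}$. The expected load of a member of $\calA_2$ is at most $1$ by~\eqref{eq:pairs}, and a member of $\calA_3$ always has load $O(1/n)$. Conditional on any value of $y_i(v)$ with $1\leq y_i(v)<\ell$, the expected load of $(i,v,+)$ is
\[
\sum_{e=uv}\frac{m(e)|\calA_{m(e)}|}{t}\cdot\frac{p_u}{\ell}\cdot\frac{(\theta q_e)^{m(e)-1}}{|\calA_{m(e)}|\,q_e^{m(e)}}
=\sum_{e\ni v}\frac{m(e)\theta^{m(e)-1}}{2tp_v}\in[\theta^2,1].
\]
The same holds for $(i,v,-)$ if $1<y_i(v)\leq\ell$. All other slots have load $0$.

Consider the load of an edge of $G$, of a member of $\calA_2$, or of a slot $(i,v,\pm)$ with $y_i(v)$ fixed. By~\eqref{eq:weight}, there are $O(n)$ levels that can each change it by $O(1/n)$, and each of the other $O(n^2)$ levels can change it by $O(n^{-2})$. By McDiarmid's inequality and a union bound, with high probability all these loads are within $n^{-1/3}$ of the expectations above. By Chernoff's inequality, with high probability the following also hold for all $i$ and $v$.
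\begin{enumerate}[(a)]
\item There are $\sum_up_u+o(n)$ vertices $u$ with $y_i(u)\neq0$, and $\theta\sum_up_u+o(n)$ with $1\leq y_i(u)<\ell$.
\item There are $tp_v+o(n)$ labels $j$ with $y_j(v)\neq0$.
\item The function $y_i$ vanishes on at least $(\eps/4)^L\mu n$ members of each given family.
\end{enumerate}
For (c), note that $y_i$ vanishes on each member with probability at least $(\eps/3)^L$, independently within a family. Fix levels with all these properties.

Let $Z_v$ be the set of hyperedges $(e,A)$ with $v\in e$, and $Z_i$ the set of those with $i\in A$. Summing the loads of the edges at $v$, and of the slots $(i,u,+)$, gives
\begin{equation}\label{eq:tests}
\omega(Z_v)\geq\theta^3d_G(v)-o(n)\qquad\text{and}\qquad\omega(Z_i)\geq\theta^3\sum_up_u-o(n).
\end{equation}
Both weights are $\Theta(n)$.

\medskip
\noindent\emph{Step 3: Finding the forests.}
Keep each hyperedge $(e,A)$ independently with probability $n\,\omega(e,A)=O(1/n)$. By Chernoff's inequality, with high probability all degrees are then at most $\Delta:=n+n^{3/4}$, all codegrees are at most $n^{1/2}$, and each set $Z$ of the form $Z_v$ or $Z_i$ keeps $(1+o(1))n\,\omega(Z)=\Theta(n^2)$ hyperedges. Add two private vertices to each hyperedge of size $6$, so that the hypergraph is $8$-uniform. Theorem~\ref{thm:EGJ} gives a matching $\calM$ with $|\calM\cap Z|=(1+o(1))\omega(Z)$ for all these sets $Z$.

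Let $F_i$ be formed by the edges $e$ such that $(e,A)\in\calM$ for some $A\ni i$. Each slot is used at most once, so in $F_i$ a vertex has at most one neighbour on the next level and at most one on the previous level. Thus $F_i$ is a linear forest. Each $e$ and each $A$ is used at most once, which gives~\ref{F1}. Property~\ref{F4} follows from (c).

Since $1-\theta^3\leq3/\ell$, by~\eqref{eq:tests} at most $4n/\ell$ edges at any vertex are uncovered. This gives~\ref{F2}. By (a) and~\eqref{eq:tests}, $F_i$ has $|V(F_i)|-e(F_i)\leq4n/\ell$ components. Finally, a vertex $v$ lies in at most $tp_v+o(n)$ forests by (b), and its degrees in them sum to at least $2tp_v-12n/\ell$. So it is a leaf of at most $13n/\ell\leq\eta n$ forests, which gives~\ref{F3}.
\end{proof}

\section{Connecting paths}\label{sec:connect}

We now extend each forest to a path, using edges set aside in advance.

\begin{lemma}\label{lem:connect}
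Let $1/n\ll\gamma\ll\eps,\delta\leq1$, and let $G$ be a $\delta n$-connected $n$-vertex graph. Then there are a subgraph $J$ with $\Delta(J)\leq4\gamma n$ and a family of at most $\lambda(G)+2\eps n$ paths that singles out every edge of $G$ outside $J$.
\end{lemma}

\begin{proof}
Let $L=\lceil2/\delta\rceil$, choose $1/n\ll\eta\ll\mu\ll\gamma$, and put $\nu=(\eps/4)^L\mu$. Call a path \emph{short} if it has between $1$ and $L$ inner vertices. By Menger's theorem, any two vertices are joined by at least $\delta n$ internally disjoint paths. At most $1+n/L$ of these are not short, so at least $\delta n/3$ are short.

Independently put each edge into $R_1$ with probability $\gamma$, into $R_2$ with probability $\gamma$, and into $G'$ otherwise. By Chernoff's inequality we may fix an outcome with $\Delta(R_1\cup R_2)\leq3\gamma n$ in which
\begin{itemize}
\item any two vertices with at least $n/L^2$ common neighbours in $G$ have at least $\mu n$ common neighbours in $R_1$; and
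\item any two vertices are joined by at least $\mu n$ internally disjoint short paths in $R_2$.
\end{itemize}
These common neighbours (as singletons) and the interiors of these paths form at most $n^2$ families. Apply Lemma~\ref{lem:forests} to $G'$ and these families, with $\delta/2$ in place of $\delta$. The definition of $\lambda$ gives $\lambda(G')\leq\lambda(G)$, so we obtain forests $F_1,\dots,F_t$ with $t\leq\lambda(G)+2\eps n\leq3n$. Below, $F_i$ and $A(e)$ always refer to these forests. We start with $P_i=F_i$ and enlarge the $P_i$ in two steps.

\medskip
\noindent\emph{Step 1: Reducing the number of components.}
While some $P_i$ has at least $L$ components, choose one end from each of $L$ of them. These ends are leaves of $F_i$. By Lemma~\ref{lem:common} and~\ref{F4}, two of them, $x$ and $y$, have at least $\nu n$ common $R_1$-neighbours $z$ outside $F_i$. We add $xz$ and $zy$ to $P_i$, choosing $z$ so that it is not yet in $P_i$, it has been chosen fewer than $\sqrt\eta\,n$ times, and neither edge has been used before.

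To see that this is possible, we use~\ref{F3}. The first condition excludes at most $\eta n$ of the available vertices. There are at most $3\eta n^2$ choices in all, so the second excludes at most $3\sqrt\eta\,n$. Each vertex lies in at most $\eta n+2(\sqrt\eta\,n+1)$ used edges, so the third excludes at most twice this number. The total is less than $\nu n$.

\medskip
\noindent\emph{Step 2: Making the last connections.}
In round $i$, for $i=1,\dots,t$, we join the components of $P_i$ into one path using fewer than $L$ short paths in $R_2$, which we call \emph{links}. For $f\in R_2$, let $B(f)$ be the current set of labels $j$ with $f\in E(P_j)$. An edge $e$ of $G'$ is \emph{spoiled} if $\emptyset\neq A(e)\subseteq B(f)$ for some $f\in R_2$. With $C=\lceil12L^2/\nu\rceil$, we maintain two invariants.
\begin{enumerate}[label=\textbf{(I\arabic*)}]
\item\label{I1} Each vertex is an inner vertex of at most $C$ links.
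\item\label{I2} Each vertex lies in at most $\sqrt n+2$ spoiled edges.
\end{enumerate}
Every edge of a link contains an inner vertex of that link, so~\ref{I1} gives $|B(f)|\leq2C$. The links have $O(n)$ edges in total and the non-empty sets $A(e)$ are distinct. Hence at most $2^{2C}\cdot O(n)=O(n)$ edges are spoiled.

At the start of round $i$, call a vertex \emph{heavy} if it lies in at least $\sqrt n$ spoiled edges. There are $O(\sqrt n)$ heavy vertices. Let $I$ be the union of the sets $A(e)\setminus\{i\}$ over the edges $e$ of $F_i$ with a heavy end, so $|I|=O(\sqrt n)$. When choosing a link for $P_i$, we forbid the following as inner vertices:
\begin{itemize}
\item the at most $\eta n+L^2$ vertices already added to $P_i$;
\item the at most $3L^2n/C\leq\nu n/4$ vertices that are already inner vertices of $C$ links;
\item the $O(\sqrt n)$ vertices on links of the paths $P_j$ with $j\in I$.
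\end{itemize}
Fewer than $\nu n$ vertices are forbidden. By~\ref{F4}, the two ends to be joined are connected by $\nu n$ internally disjoint short paths in $R_2$ whose interiors avoid $F_i$. So a link can always be chosen, and~\ref{I1} is preserved.

Suppose $e$ becomes spoiled in round $i$. Then $i\in A(e)\subseteq B(f)$ for an edge $f$ of a new link, and $B(f)\cap I=\emptyset$ by the third restriction. So $e$ is an edge of $F_i$ for which $A(e)\setminus\{i\}$ is non-empty and disjoint from $I$. Thus $e$ has no heavy end. Since $\Delta(F_i)\leq2$, invariant~\ref{I2} is preserved too.

\medskip
Let $J$ consist of $R_1\cup R_2$, the edges of $G'$ with $A(e)=\emptyset$, and the spoiled edges. Then $\Delta(J)\leq3\gamma n+\eta n+\sqrt n+2\leq4\gamma n$. Let $e\notin E(J)$ and $f\neq e$. The set $\{i:f\in E(P_i)\}$ equals $A(f)$ if $f\in E(G')$, has at most one element if $f\in R_1$, and equals $B(f)$ if $f\in R_2$. In no case does it contain $A(e)$, so $e$ is singled out.
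\end{proof}

\section{Separating the remaining edges}\label{sec:last}

The next lemma adapts the corresponding step of~\cite{FMS}. At the cost of a constant factor, it needs no connectivity.

\begin{lemma}\label{lem:last}
Let $1/n\ll\beta\ll\delta\leq1$ and $L=\lceil2/\delta\rceil$. Let $G$ be an $n$-vertex graph of minimum degree at least $\delta n$, and let $J\subseteq G$ have $\Delta(J)\leq\beta n$. Then some family of at most $6L\sqrt\beta\,n$ paths in $G$ singles out every edge of $J$.
\end{lemma}

\begin{proof}
Put $s=\lceil\sqrt\beta\,n\rceil$. Greedily partition $E(J)$ into at most $2\beta n$ matchings, and cut these into matchings of size at most $s$. This gives at most $2\beta n+e(J)/s\leq\sqrt\beta\,n$ matchings. Now colour $E(J)$ greedily so that two edges get different colours if they meet or lie in the same one of these matchings. At most $2\beta n+s$ colours are needed. Cutting again gives a second partition, into at most $2\sqrt\beta\,n$ matchings of size at most $s$. Each edge of $J$ is the only common edge of the two matchings that contain it.

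Let $M$ be a matching from either partition. We extend it to a linear forest $F$ with fewer than $L$ components, by repeatedly joining the ends of two components through a common neighbour not used so far. We then extend $M$ to a second such forest $F'$, using entirely new common neighbours. Lemma~\ref{lem:common} allows this, since at most $4s<n/L^2$ vertices are ever used. Thus $E(F)\cap E(F')=M$.

Take the components of all these forests. There are at most $6L\sqrt\beta\,n$ of them. Given $e\in E(J)$ and $f\neq e$, some matching $M$ contains $e$ and not $f$. One of its two forests avoids $f$, and the component of that forest containing $e$ is the required path.
\end{proof}

\section{Proofs of the main results}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:odc}]
We show by induction that every $n\geq2$ with $n\neq4$ is good. By Lemmas~\ref{lem:prime} and~\ref{lem:small}, we may assume that $2n+1$ is composite and $n\notin\{7,13\}$. Let $p$ be the least prime factor of $2n+1$, and write $2n+1=pM$ with $M=2N+1$. All prime factors of $M$ are at least $p$, so $\gcd(p-1,M)=1$.

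If $N\in\{1,4\}$, then $3\mid M$, so $p=3$ and $n\in\{4,13\}$. If $(p,N)=(3,2)$, then $n=7$. All these cases are excluded. So $N$ is good by induction, and Lemma~\ref{lem:blowup} shows that $n$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
For $n\neq4$, Theorem~\ref{thm:odc} gives $\ssp(K_n)\leq n$, and Proposition~\ref{prop:clique} then gives both equalities.

In $K_4$, the paths $1234$, $2431$ and $4132$ are weak-separating, so $\wsp(K_4)=3$. Adding the paths $124$ and $14$ makes the system strong-separating. Suppose four paths were enough. The sets of paths through the six edges would form an antichain on four points, so by Sperner's theorem they would be the six pairs. Then the paths would be Hamiltonian and any two would share exactly one edge. But each Hamiltonian path contains one of the three perfect matchings of $K_4$, so two of the four paths share two edges, a contradiction.
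\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
The lower bound is Proposition~\ref{prop:lambda}. For the upper bound, we may assume that $\eps,\delta\leq1$. Choose $1/n\ll\gamma\ll\eps,\delta$. Apply Lemma~\ref{lem:connect} with $\eps/3$ in place of $\eps$, and then Lemma~\ref{lem:last} to the resulting graph $J$ with $\beta=4\gamma$. Together the two families single out every edge. They contain at most $\lambda(G)+2\eps n/3+12\lceil2/\delta\rceil\sqrt\gamma\,n\leq\lambda(G)+\eps n$ paths.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mindegree}]
Let $L=\lceil2/\delta\rceil$ and $1/n\ll\kappa\ll\eps,\delta$. Start with $X=\emptyset$. While some component of $G-X$ has a vertex cut of size less than $\kappa n$, add that cut to $X$. Each step increases the number of components. As long as $|X|\leq L\kappa n\leq\delta n/2$, every component has more than $\delta n/2$ vertices, so there are fewer than $L$ components. The process therefore stops with $|X|\leq L\kappa n$ and with $\kappa n$-connected components on vertex sets $V_1,\dots,V_r$, where $r<L$.

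Let $U_j$ consist of $V_j$ and the vertices of $X$ with at least $\kappa n$ neighbours in $V_j$. Then $G[U_j]$ is $\kappa n$-connected and $|U_j|\geq\delta n/2$. By Theorem~\ref{thm:connected}, it has a strong-separating system of at most $(1+\kappa)|U_j|$ paths. These paths cover $G[U_j]$ and stay inside it, so they single out each of its edges in $G$. Moreover, $\sum_j|U_j|\leq(1+L^2\kappa)n$.

The edges lying in no $G[U_j]$ form a graph of maximum degree at most $|X|+r\kappa n\leq2L\kappa n$. By Lemma~\ref{lem:last}, a further $6L\sqrt{2L\kappa}\,n$ paths single them out. The total is at most $(1+\eps)n$.
\end{proof}

\section{Corollaries}\label{sec:cor}

To apply Theorem~\ref{thm:connected} one only has to estimate $\lambda(G)$. We first recover the formula of~\cite{FMS} under weaker hypotheses.

\begin{corollary}
Fix $\alpha,\delta\in(0,1]$. If $G$ is a $\delta n$-connected $n$-vertex graph with all degrees $(\alpha+o(1))n$, then $\ssp(G)=(\sqrt{3\alpha+1}-1+o(1))n$.
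\end{corollary}

\begin{proof}
Put $\lambda=\lambda(G)$ and $\beta=\sqrt{3\alpha+1}-1$, so that $\beta^2+2\beta=3\alpha$ and $\beta^2\leq\alpha$. If an optimal $H$ has $x\,e(G)$ edges, then $\lambda^2\geq(1-x)\alpha n^2-o(n^2)$ and, by averaging over the vertices, $\lambda\geq(1+x/2)\alpha n-o(n)$. So $\lambda^2+2\lambda n\geq(3\alpha-o(1))n^2$, and $\lambda\geq(\beta-o(1))n$. Conversely, putting each edge into $H$ independently with probability $1-\beta^2/\alpha$ shows that $\lambda\leq(\beta+o(1))n$.
\end{proof}

Fernandes, Hoppen, Kontogeorgiou, Mota and Peng~\cite{FHKMP} proved that $\ssp(K_{a,b})=b$ for $a<b/2$. For $b/2\leq a\leq b$ they gave a lower bound, and left open whether it is tight inside this range. Asymptotically, it is.

\begin{corollary}
If $b/2\leq a\leq b$, then $\ssp(K_{a,b})=\sqrt{4a^2+6ab}-2a+o(b)$.
\end{corollary}

\begin{proof}
The graph is $a$-connected and $a\geq(a+b)/3$, so Theorem~\ref{thm:connected} applies. Put $\lambda=\lambda(K_{a,b})$, and let $t$ be the positive root of $t^2+4at=6ab$. If an optimal $H$ has $xab$ edges, then $\lambda^2\geq2(1-x)ab$ and, by averaging over the side of size $a$, $\lambda\geq(1+x/2)b$. So $\lambda^2+4a\lambda\geq6ab$, that is, $\lambda\geq t$. Conversely, $x=2t/b-2$ satisfies $t^2=2(1-x)ab$, and it lies in $[0,1]$ because $a\geq b/2$. Putting each edge into $H$ independently with probability $x$ shows that $\lambda\leq t+o(b)$.
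\end{proof}

\section{Conclusion}\label{sec:conclusion}

Both separation numbers of complete graphs are now known exactly, and the bound $(1+o(1))n$ holds for all graphs of linear minimum degree. We have not proved that bound for all connected graphs. Our connecting arguments rely on large common neighbourhoods, so sparse graphs will need other ideas. Theorem~\ref{thm:clique}, together with the results of~\cite{FHKMP} on $2$-degenerate and cubic graphs, suggests that even the error term may be unnecessary.

\begin{question}
Is $K_4$ the only connected graph $G$ with $\ssp(G)>|V(G)|$?
\end{question}

\end{document}
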